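\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{On weak solutions to a fractional Hardy--H\'enon equation:\\ A short proof of nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hasegawa, Ikoma and Kawakami on weak solutions of
$(-\Delta)^s u=|x|^\ell|u|^{p-1}u$ in $\RN$ which are stable outside a compact set.
Hardy's inequality shows directly that such solutions have finite energy in the whole
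Joseph--Lundgren subcritical range, and the Pohozaev identity finishes the proof.
The argument needs no extension problem, monotonicity formula, blow-down analysis or
classification of homogeneous solutions.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification 2020}: 35R11, 35J61, 35B33, 35B53.

\section{Introduction}\label{section:1}

This paper concerns the equation
\begin{equation}\label{eq:main}
(-\Delta)^s u=|x|^\ell|u|^{p-1}u\qquad\text{in}\quad\RN
\end{equation}
under the standing assumptions
\begin{equation}\label{eq:par}
0<s<1,\quad \ell>-2s,\quad p>1,\quad N\ge1,\quad N>2s.
\end{equation}
The fractional Laplacian is normalized to have the symbol $|\xi|^{2s}$, so that
\[
(-\Delta)^s v(x)=2\,\mathrm{P.V.}\!\int_{\RN}(v(x)-v(y))K(x-y)\,dy,\qquad
K(z):=\frac{2^{2s-1}s\,\Gamma(\frac{N+2s}{2})}{\pi^{N/2}\,\Gamma(1-s)}\,|z|^{-N-2s}.
\]

For $s=1$, Farina \cite{Farina} ($\ell=0$) and Dancer, Du and Guo \cite{DDG} ($\ell>-2$) showed that
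the Joseph--Lundgren exponent is the threshold for the existence of nontrivial stable solutions.
For $0<s<1$, D\'avila, Dupaigne and Wei \cite{DDW} settled the case $\ell=0$, and
Fazly and Wei \cite{FW16} treated $\ell>0$.
Hasegawa, Ikoma and Kawakami \cite{HIK1} then proved the nonexistence theorem for weak solutions and
all $\ell>-2s$, and showed in \cite{HIK2} that its range of exponents is optimal.

Above the Sobolev exponent, all the proofs of the fractional result that we know follow the scheme
of \cite{DDW}. One extends $u$ to $\mathbb R^{N+1}_+$, estimates the extension, proves a monotonicity
formula, extracts a homogeneous blow-down limit and classifies such limits.
The extension and monotonicity formulas are also central to the recent papers \cite{FSZ,PZ}
on related problems. Our purpose is to prove the theorem of \cite{HIK1} without any of these steps.

We begin with the notion of solution. Put $B_R:=\{|x|<R\}$ and
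$L^q_s:=L^q(\RN,(1+|x|)^{-N-2s}dx)$, and write
\[
\delta v:=v(x)-v(y),\quad d\mu:=K(x-y)\,dx\,dy,\quad
\langle v,w\rangle:=\iint\delta v\,\delta w\,d\mu,\quad \|v\|^2:=\langle v,v\rangle .
\]
Thus $\|\cdot\|$ is the $\dot H^s(\RN)$ seminorm. Integrals without a domain are taken over $\RN$ or
$\RN\times\RN$.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:main} is a function
$u\in H^s_\loc(\RN)\cap L^\infty_\loc(\RN)\cap L^1_s$ such that, with $V:=|x|^\ell|u|^{p-1}$,
\begin{equation}\label{eq:weak}
\langle u,\varphi\rangle=\int Vu\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\RN).
\end{equation}
It is \emph{stable outside a compact set} if, for some $R_0\ge0$,
\begin{equation}\label{eq:stab}
p\int V\varphi^2\,dx\le\|\varphi\|^2\qquad
\text{for all }\varphi\in C_c^\infty(\RN\setminus\overline{B_{R_0}}),
\end{equation}
and \emph{stable} if this inequality holds for all $\varphi\in C_c^\infty(\RN)$.
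\end{definition}

Next, we set
\[
h:=\frac{N-2s}{2},\qquad \theta:=\frac{2s+\ell}{p-1},\qquad p_S(N,\ell):=\frac{N+2s+2\ell}{N-2s}.
\]
Then $h,\theta>0$, and $p\le p_S(N,\ell)$ if and only if $h\le\theta$. The function
\[
\lambda(\alpha):=2^{2s}\,
\frac{\Gamma(\frac{N+2s+2\alpha}{4})\,\Gamma(\frac{N+2s-2\alpha}{4})}
{\Gamma(\frac{N-2s-2\alpha}{4})\,\Gamma(\frac{N-2s+2\alpha}{4})},\qquad|\alpha|<h,
\]
is positive, even and continuous. We use two classical facts about it. The first is the formula
\begin{equation}\label{eq:power}
(-\Delta)^s|x|^{-h+\alpha}=\lambda(\alpha)|x|^{-h+\alpha-2s}\qquad
\text{for }x\ne0\text{ and }|\alpha|<h,
\end{equation}
which comes from the Fourier transform of powers of $|x|$ (see, e.g., \cite{Fall}).
The second is Hardy's inequality (see \cite{Herbst,FLS}),
\begin{equation}\label{eq:hardy}
\lambda(0)\int|x|^{-2s}v^2\,dx\le\|v\|^2\qquad\text{for all }v\in H^s(\RN).
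\end{equation}

We shall prove the following result, which is \cite[Theorem 1.1]{HIK1}.

\begin{theorem}\label{thm}
Assume \eqref{eq:par}. Let $u\in L^2_s$ be a solution of \eqref{eq:main} which is stable outside a
compact set.
\begin{itemize}
\item[\rm(i)] If $1<p<p_S(N,\ell)$, then $u\equiv0$.
\item[\rm(ii)] If $p=p_S(N,\ell)$, then
\begin{equation}\label{eq:energy}
\|u\|^2=\int|x|^\ell|u|^{p+1}\,dx<\infty,
\end{equation}
and $u\equiv0$ if $u$ is stable.
\item[\rm(iii)] If $p>p_S(N,\ell)$ and $p\,\lambda(h-\theta)>\lambda(0)$, then $u\equiv0$.
\end{itemize}
\end{theorem}

The point of our proof is that \eqref{eq:energy} can be obtained directly, by one argument for all
three cases. The idea is easiest to see for $s=1$, where $\lambda(\alpha)=h^2-\alpha^2$.
If $u$ is stable and $|x||\nabla\zeta|\le\alpha\zeta$, then testing with $u\zeta^2$ and $u\zeta$
formally gives
\[
\Big(1-\frac1p\Big)\int|\nabla(u\zeta)|^2\,dx\le\int u^2|\nabla\zeta|^2\,dx
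\le\alpha^2\int\frac{u^2\zeta^2}{|x|^2}\,dx.
\]
Hardy's inequality absorbs the last term exactly when $p\lambda(\alpha)>\lambda(0)$.
The nonlinearity is needed only to show that this term is finite for
$\zeta=\min\{1,|x|^{-\alpha}\}$ with $\alpha>h-\theta$.
For $0<s<1$, a Schur test (Lemma~\ref{lem:schur}) gives the same estimate with
$\lambda(0)-\lambda(\alpha)$ in place of $\alpha^2$.

Several ingredients come from earlier work. Testing with truncated weights of bounded logarithmic
derivative is Agmon's method \cite{Agmon}. The identity \eqref{eq:ims} and the absorption in Step~1 of
Section~\ref{section:3} correspond to \cite[Lemmata 2.1 and 2.4]{DDW}.
The closest antecedent of Lemma~\ref{lem:energy} is the pair of inequalities on the sphere which
excludes \emph{homogeneous} stable solutions in \cite[Theorem 5.1]{DDW}; see also the comparison of
kernels for such solutions in \cite{FW17}. Our observation is that these inequalities have weighted
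versions for arbitrary solutions. The Schur weight is the ground state $|x|^{-h}$ of \cite{FLS}.
For the Pohozaev identity we use vector fields, as do Djitte, Fall and Weth \cite{DFW} and
Ambrosio \cite{Ambrosio}.

Section~\ref{section:2} contains the Pohozaev identity and the weighted estimates, and
Theorem~\ref{thm} is proved in Section~\ref{section:3}.
Section~\ref{section:4} is a supplement which the proof does not need: it shows that the assumption
$u\in L^2_s$ can be dropped.

\section{Preliminaries}\label{section:2}

Throughout, $u$ is a solution of \eqref{eq:main}, and $C$ denotes positive constants which may vary.
We fix a radial $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$, and put
$\phi_n(x):=\phi(x/n)$ for $n\ge1$.

\subsection{Remark on test functions}\label{section:2.1}

Let $v\in H^s_\loc(\RN)\cap L^1_s$, and let $\varphi\in H^s(\RN)$ be supported in $B_R$.
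We apply the Cauchy--Schwarz inequality on $B_{2R}\times B_{2R}$, and the bound
$K(x-y)\le C_R(1+|y|)^{-N-2s}$ for $|x|<R$, $|y|\ge2R$. This gives
\begin{equation}\label{eq:pair}
\iint|\delta v\,\delta\varphi|\,d\mu\le
C_R\big(\|v\|_{H^s(B_{2R})}+\|v\|_{L^1_s}\big)\|\varphi\|_{H^s(\RN)}.
\end{equation}
Moreover, $V\le C_R|x|^{-2s}$ on $B_R$. Hence $\int_{B_R}Vu^2\,dx<\infty$, and
$\int V\varphi^2\,dx\le C_R\|\varphi\|^2$ by \eqref{eq:hardy}.
By mollification, \eqref{eq:weak} therefore holds for all compactly supported $\varphi\in H^s(\RN)$.
Likewise, \eqref{eq:stab} extends to those supported in $\RN\setminus\overline{B_{R_0}}$.
In particular, we may test with the product of $u$ and a compactly supported Lipschitz function.

\subsection{Regularity away from the origin and the Pohozaev identity}\label{section:2.2}

\begin{lemma}\label{lem:reg}
We have $u\in H^{1+2s}_\loc(\RN\setminus\{0\})$.
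\end{lemma}

\begin{proof}
Recall the standard local regularity property: if $v\in H^s(\RN)$ and
$g:=(-\Delta)^sv\in H^\sigma_\loc(\Omega)$ for an open set $\Omega$, then
$v\in H^{\sigma+2s}_\loc(\Omega)$.
Indeed, $v=\phi(D)v+m(D)g$ with the Fourier multiplier $m(\xi):=(1-\phi(\xi))|\xi|^{-2s}$.
The first term is smooth. The operator $m(D)$ maps $H^\sigma(\RN)$ to $H^{\sigma+2s}(\RN)$, and its
kernel agrees with a Schwartz function outside any neighborhood of $0$.

We apply this to $v=\phi_nu$, which satisfies
\[
(-\Delta)^sv=Vu+2\int(1-\phi_n(y))u(y)K(x-y)\,dy\qquad\text{in }B_n,
\]
where the last term is smooth in $B_n$. If $u\in H^\sigma_\loc(\RN\setminus\{0\})$ with
$0<\sigma\le1$, then $Vu$ lies in the same space, because $u$ is locally bounded and
$t\mapsto|t|^{p-1}t$ is $C^1$. Since $n$ is arbitrary, $u\in H^{\sigma+2s}_\loc(\RN\setminus\{0\})$.
Starting from $\sigma=s$, we may take $\sigma=1$ after finitely many steps.
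\end{proof}

\begin{proposition}\label{prop:poh}
If $\|u\|<\infty$ and $\int Vu^2\,dx<\infty$, then
\begin{equation}\label{eq:poh}
\frac{N-2s}{2}\,\|u\|^2=\frac{N+\ell}{p+1}\int Vu^2\,dx .
\end{equation}
\end{proposition}

\begin{proof}
For $n\ge2$, let $\psi_n(x):=\phi(x/n)-\phi(nx)$. Then $\psi_n\in C_c^\infty(\RN\setminus\{0\})$,
$\psi_n=1$ for $2/n\le|x|\le n$, and $|\psi_n|+|x||\nabla\psi_n|\le C$ uniformly in $n$.
Let $X\in C_c^\infty(\RN\setminus\{0\};\RN)$. By Lemma~\ref{lem:reg}, $X\cdot\nabla u$ belongs to
$H^s(\RN)$ and has compact support. The kernel $K_n:=\psi_nK$ is even, smooth and compactly supported.
Symmetry in $(x,y)$ and an integration by parts in $x$ thus give
\begin{align*}
&\iint\delta u\,\delta(X\cdot\nabla u)\,K_n(x-y)\,dx\,dy
=\iint X(x)\cdot\nabla_x\big[(\delta u)^2\big]\,K_n(x-y)\,dx\,dy\\
&\qquad=-\iint(\delta u)^2
\Big[\diver X(x)\,K_n(x-y)+\frac12\,\delta X\cdot\nabla K_n(x-y)\Big]\,dx\,dy .
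\end{align*}
Since $|K_n(z)|+|z||\nabla K_n(z)|\le CK(z)$ and $X$ is Lipschitz, we may let $n\to\infty$ by
dominated convergence. By \eqref{eq:weak}, the left-hand side tends to
\[
\int Vu\,X\cdot\nabla u\,dx=-\frac1{p+1}\int|u|^{p+1}\diver(|x|^\ell X)\,dx .
\]
Therefore
\[
\frac1{p+1}\int Vu^2\Big[\diver X+\ell\,\frac{x\cdot X}{|x|^2}\Big]\,dx
=\iint(\delta u)^2\Big[\diver X(x)-\frac{N+2s}2\,\frac{\delta X\cdot(x-y)}{|x-y|^2}\Big]\,d\mu .
\]
Now take $X=\psi_j(x)x$. These fields are uniformly Lipschitz, so both brackets are uniformly
bounded. As $j\to\infty$, they tend a.e.\ to $N+\ell$ and $(N-2s)/2$, respectively, and
\eqref{eq:poh} follows.
\end{proof}

\subsection{Weighted energy estimates}\label{section:2.3}

For $a>0$ and $x,y\ne0$, put
\[
k_a(x,y):=\Big(\frac{|x|}{|y|}\Big)^a+\Big(\frac{|y|}{|x|}\Big)^a-2
=2\cosh\Big(a\log\frac{|x|}{|y|}\Big)-2\ \ge0 .
\]

\begin{lemma}\label{lem:schur}
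Let $0<a<N/2+s$. There is a finite constant $\Lambda(a)$ such that
\[
\iint|w(x)w(y)|\,k_a\,d\mu\le\Lambda(a)\int|x|^{-2s}w^2\,dx
\]
for all measurable $w$, and $\Lambda(a)=\lambda(0)-\lambda(a)$ when $a<h$.
\end{lemma}

\begin{proof}
Write $t:=|x|/|y|$. By $2|w(x)w(y)|\le t^hw(x)^2+t^{-h}w(y)^2$ and symmetry, the left-hand side is at
most $\iint w(x)^2\,t^hk_a\,d\mu$. By rotation and scaling,
\[
\int t^hk_a(x,y)K(x-y)\,dy=\Lambda(a)|x|^{-2s}
\]
for a constant $\Lambda(a)$. The integral converges at $y=x$ since $k_a=O(|x-y|^2)$, at $y=0$ since
$h+a<N$, and at infinity since $a-h<2s$. If $a<h$, we write
\[
t^hk_a=2(1-t^h)-(1-t^{h-a})-(1-t^{h+a}).
\]
Formula \eqref{eq:power} says that
$\mathrm{P.V.}\int(1-t^{h-\alpha})K(x-y)\,dy=\frac12\lambda(\alpha)|x|^{-2s}$.
Using it with $\alpha=0,a,-a$, we obtain $\Lambda(a)=\lambda(0)-\lambda(a)$.
\end{proof}

From now on, $u$ satisfies \eqref{eq:stab}. The scaling $u\mapsto\kappa^\theta u(\kappa\,\cdot)$
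preserves the hypotheses and conclusions of Theorem~\ref{thm}, so we may assume $R_0<1/4$. We set
\[
E(\zeta):=\int Vu^2\zeta^2\,dx,\qquad H(\zeta):=\int|x|^{-2s}u^2\zeta^2\,dx,\qquad
I(\zeta):=\iint u(x)u(y)(\delta\zeta)^2\,d\mu .
\]
Let $\zeta$ be Lipschitz with compact support. We integrate the algebraic identity
$(\delta(u\zeta))^2=\delta u\,\delta(u\zeta^2)+u(x)u(y)(\delta\zeta)^2$ and use \eqref{eq:weak} with
$\varphi=u\zeta^2$. This gives
\begin{equation}\label{eq:ims}
\|u\zeta\|^2=E(\zeta)+I(\zeta).
\end{equation}
We denote by $\mathcal W_a$ the set of Lipschitz functions $\zeta:\RN\to(0,1]$ such that
\[
\zeta=1\ \text{ on }B_1,\qquad
\Big|\log\frac{\zeta(x)}{\zeta(y)}\Big|\le a\,\Big|\log\frac{|x|}{|y|}\Big|\quad\text{for }x,y\ne0 .
\]

\begin{lemma}\label{lem:energy}
There is a constant $M\ge0$, with $M=0$ if $u$ is stable, such that the following holds.
If $0<a<N/2+s$, $\zeta\in\mathcal W_a$ and $H(\zeta)<\infty$, then
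\begin{gather}
(p-1)E(\zeta)\le\Lambda(a)H(\zeta)+M,\label{eq:A}\\
\lambda(0)H(\zeta)\le\lim_{n\to\infty}\|u\zeta\phi_n\|^2\le E(\zeta)+\Lambda(a)H(\zeta).\label{eq:B}
\end{gather}
\end{lemma}

\begin{proof}
Put $\zeta_n:=\zeta\phi_n$. Since $0\le\zeta_n\le\zeta$ with $\zeta_n=\zeta$ on $B_n$, we have
$E(\zeta_n)\to E(\zeta)$ and $H(\zeta_n)\to H(\zeta)$. The definition of $\mathcal W_a$ gives
\[
(\delta\zeta)^2=\zeta(x)\zeta(y)\Big[2\cosh\Big(\log\frac{\zeta(x)}{\zeta(y)}\Big)-2\Big]
\le\zeta(x)\zeta(y)\,k_a .
\]
Since $\phi_n$ is radial and $|x||\nabla\phi_n|\le C$, we also have
$(\delta\phi_n)^2\le C\log^2(|x|/|y|)\le Ca^{-2}k_a$. Hence, uniformly in $n$,
\[
(\delta\zeta_n)^2\le\big(|\delta\zeta|+\min\{\zeta(x),\zeta(y)\}\,|\delta\phi_n|\big)^2
\le C_a\,\zeta(x)\zeta(y)\,k_a .
\]
Lemma~\ref{lem:schur} with $w=u\zeta$ and dominated convergence now yield
\begin{equation}\label{eq:I}
\lim_{n\to\infty}I(\zeta_n)=I(\zeta)\le\Lambda(a)H(\zeta).
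\end{equation}
Together with \eqref{eq:hardy} and \eqref{eq:ims}, this proves \eqref{eq:B}.

Next, let $\eta(x):=\phi(4x)$. The function $u\zeta_n-u\eta$ vanishes on $B_{1/4}$ and equals
$u\zeta_n$ outside $B_1$. Using it in \eqref{eq:stab}, we get
\[
pE(\zeta_n)\le p\int_{B_1}Vu^2\,dx+\|u\zeta_n\|^2-2\langle u\zeta_n,u\eta\rangle+\|u\eta\|^2 .
\]
Since $u\zeta_n=u$ on $B_1$ and $|u\zeta_n|\le|u|$, estimate \eqref{eq:pair} with $R=1/2$ bounds
$|\langle u\zeta_n,u\eta\rangle|$ independently of $a$, $\zeta$ and $n$. Thus
$pE(\zeta_n)\le\|u\zeta_n\|^2+M$ with a fixed $M$. If $u$ is stable, this holds with $M=0$.
By \eqref{eq:ims} we obtain $(p-1)E(\zeta_n)\le I(\zeta_n)+M$, and \eqref{eq:I} gives \eqref{eq:A}.
\end{proof}

\section{The subcritical, critical and supercritical cases}\label{section:3}

\begin{proof}[Proof of Theorem~\ref{thm}]
In each of the cases (i)--(iii), the number $\alpha_0:=\max\{0,h-\theta\}\in[0,h)$ satisfies
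$p\lambda(\alpha_0)>\lambda(0)$. By continuity, we can fix $\alpha$ with
\begin{equation}\label{eq:alpha}
\max\{0,h-\theta\}<\alpha<h,\qquad p\lambda(\alpha)>\lambda(0).
\end{equation}
For $R\ge1$, put $\rho_R(x):=\min\{1,R/|x|\}$, which belongs to $\mathcal W_1$.

\medskip\noindent
\textbf{Step 1:} \textsl{$H(\rho_1^\alpha)<\infty$.}

\smallskip
Let $b:=N/2$ and $\zeta:=\rho_1^\alpha\rho_R^{\,b-\alpha}\in\mathcal W_b$.
Since $\zeta=O(|x|^{-b})$ at infinity and $u\in L^2_s\cap L^\infty_\loc(\RN)$, we have
$H(\zeta)<\infty$. For every $L>0$,
\[
|x|^{-2s}u^2\le L^{1-p}Vu^2+L^2|x|^{-2s-2\theta}.
\]
Indeed, the first term on the right suffices where $|u|\ge L|x|^{-\theta}$, and the second suffices
elsewhere. Hence, by \eqref{eq:A},
\[
H(\zeta)\le\int_{B_1}|x|^{-2s}u^2\,dx+\frac{L^{1-p}}{p-1}\big(\Lambda(b)H(\zeta)+M\big)
+L^2\int_{|x|\ge1}|x|^{-2s-2\theta-2\alpha}\,dx .
\]
The last integral is finite because $\alpha>h-\theta$. If we choose $L$ with
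$L^{1-p}\Lambda(b)\le(p-1)/2$, we obtain a bound for $H(\zeta)$ independent of $R$.
The claim follows by monotone convergence as $R\to\infty$.

\medskip\noindent
\textbf{Step 2:} \textsl{$H(1)<\infty$, and $u\equiv0$ if $u$ is stable.}

\smallskip
Now let $\zeta:=\rho_R^\alpha\in\mathcal W_\alpha$. Since $\rho_R\le R\rho_1$, Step~1 gives
$H(\zeta)<\infty$. As $\Lambda(\alpha)=\lambda(0)-\lambda(\alpha)$, the estimates \eqref{eq:B} and
\eqref{eq:A} yield
\[
\lambda(\alpha)H(\zeta)\le E(\zeta),\qquad
(p-1)E(\zeta)\le\big(\lambda(0)-\lambda(\alpha)\big)H(\zeta)+M .
\]
Hence $(p\lambda(\alpha)-\lambda(0))H(\zeta)\le M$. Letting $R\to\infty$, we find
\[
\big(p\lambda(\alpha)-\lambda(0)\big)\int|x|^{-2s}u^2\,dx\le M,
\]
and both claims follow from \eqref{eq:alpha}.

\medskip\noindent
\textbf{Step 3:} \textsl{Conclusion.}

\smallskip
By Step~2, Lemma~\ref{lem:energy} applies to $\zeta\equiv1$. It shows that $\int Vu^2\,dx<\infty$ and
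that the sequence $\delta(u\phi_n)$ is bounded in $L^2(d\mu)$. This sequence converges to $\delta u$
a.e., so $\delta u\in L^2(d\mu)$ and the convergence is also weak. By \eqref{eq:weak},
\[
\|u\|^2=\lim_{n\to\infty}\langle u,u\phi_n\rangle=\lim_{n\to\infty}\int Vu^2\phi_n\,dx
=\int Vu^2\,dx<\infty .
\]
This is \eqref{eq:energy}, and together with Step~2 it proves (ii).
Finally, Proposition~\ref{prop:poh} gives
\[
\Big(\frac{N-2s}2-\frac{N+\ell}{p+1}\Big)\int|x|^\ell|u|^{p+1}\,dx=0 .
\]
The first factor vanishes only for $p=p_S(N,\ell)$. Hence $u\equiv0$ in the cases (i) and (iii).
\end{proof}

\section{Remark on the condition at infinity}\label{section:4}

The theorem in \cite{DDW} is stated for $u\in L^1_s$. The stronger condition $u\in L^2_s$ was
introduced in \cite{HIK1} to justify the energy estimates. Since Lemma~\ref{lem:energy} allows every
$a<N/2+s$, one more estimate removes it.

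\begin{proposition}
Theorem~\ref{thm} remains true without the assumption $u\in L^2_s$.
\end{proposition}

\begin{proof}
The assumption was used only in Step~1, which works with any $b\in(h,N/2+s)$ such that
\begin{equation}\label{eq:tail}
\int_{|x|\ge1}|x|^{-2s-2b}u^2\,dx<\infty .
\end{equation}
To find such a $b$, let $R\ge1$ and $\chi(x):=\max\{0,1-\big||x|/R-2\big|\}$.
Put $\zeta:=\chi^m$, where $m$ is so large that $2m-2\ge4m/(p+1)$ and $2m-N-2s\ge2m/(p+1)$.
Since $\zeta$ is supported in $\{R\le|x|\le3R\}$, \eqref{eq:stab} and \eqref{eq:ims} give
$(p-1)E(\zeta)\le I(\zeta)$.

To estimate $I(\zeta)$, it suffices by symmetry to consider pairs with $\chi(y)\le\chi(x)$ and
$\chi(x)>0$. If $\chi(y)\ge\chi(x)/2$, then $|x-y|\le6R$ and
$(\delta\zeta)^2\le CR^{-2}|x-y|^2(\chi(x)\chi(y))^{m-1}$.
Otherwise $|x-y|\ge R\chi(x)/2$, so that $1+|y|\le4R+|x-y|\le9|x-y|/\chi(x)$, while
$(\delta\zeta)^2\le\chi(x)^{2m}$. Consequently,
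\[
E(\zeta)\le CR^{-2s}\int u^2\chi^{2m-2}\,dx+C\|u\|_{L^1_s}\int|u|\,\chi^{2m-N-2s}\,dx .
\]
Define $Y\ge0$ by $Y^{p+1}:=R^{-N}\int|u|^{p+1}\chi^{2m}\,dx$. H\"older's inequality yields
$R^\ell Y^{p+1}\le C(R^{-2s}Y^2+Y)$. Since $\ell>-2s$, we get $Y^{p+1}\le C(Y^2+R^{2s}Y)$, and so
$Y\le CR^{2s/p}$. Therefore
\[
\int_{3R/2\le|x|\le5R/2}u^2\,dx\le CR^{N+4s/p}\qquad\text{for all }R\ge1 .
\]
Summing over $R=(5/3)^j$, $j\ge0$, we obtain \eqref{eq:tail} for every $b>h+2s/p$.
Since $h+2s/p<h+2s=N/2+s$, the proof is complete.
\end{proof}

\end{document}
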